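# Pilot-referenced security bound for joint polarization and phase compensation in CV-QKD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a bound on the eavesdropper's information in Gaussian modulated CV-QKD that holds for every pilot-based polarization and phase tracker, with no trust in the pilot or the drift. On a drifting link it charges a constant per photon of residual tracking noise, whereas the charge under the covariance matrix bound diverges with the loss.

## 1. Introduction

Continuous-variable quantum key distribution (CV-QKD) can run on telecom coherent receivers, provided the polarization and phase of the signal are recovered relative to a free-running local oscillator. Any error left by this recovery appears as excess noise. Chin et al. [1] estimated both quantities jointly from a pilot tone with an unscented Kalman filter (UKF). Over a 5.5 dB link they obtained about 0.6 mSNU of excess noise, against 4.9 mSNU with a constant modulus algorithm. Later work showed that non-unitary equalization can hide excess noise [2], introduced unitary pilot-based polarization recovery [3], and improved on the UKF with a smoother [4]. Residual phase noise is still the largest term in the noise budget of the 100 km system of [4].

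In [1,3,4] the residual error enters the key rate through a covariance matrix and Gaussian extremality [5,6]. If it amounts to $\bar n$ photons per symbol, each photon is charged roughly $\ln(1/\bar n)$ nats. Trusted phase noise models [7,8] exempt some or all of the pilot measurement noise by assumption. They leave the drift untrusted, and can be attacked through the pilot intensity unless it is monitored [7,9]. The multimode analysis of [3] exploits linear correlations with further trusted modes. It does not capture tracking noise, which is a product of symbol and drift and has no linear correlation with either.

We propose to use the pilot light that the tracker does not consume as a quantum reference. This light carries the same drift as the signal, and the eavesdropper does not hold it. We extend Gaussian extremality to products of Alice's mode with this light, although such products are not bosonic modes. The resulting bound is never worse than the conventional one, and it removes the logarithm. We also show that no pilot-based tracker can achieve this within the conventional analysis.

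## 2. Digital Signal Processing

The asymptotic key rate with reverse reconciliation is

$$R=\beta I-\chi, \tag{1}$$

where $I=\ln(1+\mathrm{SNR})$, $\beta$ is the reconciliation efficiency, and $\chi$ bounds Eve's Holevo information per symbol. Units are nats unless stated otherwise.

We use the heterodyne protocol [10] in frames of $n$ slots. In slot $k$ Alice sends a coherent state $|x_k\rangle$, with independent $x_k\sim\mathcal{CN}(0,N)$, so the modulation variance is $2N$ SNU. A pilot occupies an orthogonal mode and extends $L$ slots beyond each end of the frame. Eve may act jointly on all modes of a frame, including the pilot. Different frames are attacked independently and identically, so (1) applies [11].

Bob detects both polarizations with trusted efficiency $\tau<1$. An efficiency $\eta$ with electronic noise $v_{el}$ is equivalent to $\tau=\eta/(1+v_{el})$. He obtains $y_k,z_k\in\mathbb C^2$ for the signal and pilot, scaled so that vacuum gives $\mathcal{CN}(0,1)$ in each component.

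Bob fixes $0<\theta<1$ and splits the pilot record with private noise $\zeta_k\sim\mathcal{CN}(0,\mathbb 1)$, as in data fission [12]:

$$z'_k=\sqrt\theta\,z_k+\sqrt{1-\theta}\,\zeta_k,\qquad z''_k=\sqrt{1-\theta}\,z_k-\sqrt\theta\,\zeta_k. \tag{2}$$

A *tracker* is any measurable map from the record $z'$ to unit Jones vectors $\hat u_k$. The UKF and any trained estimator are allowed. The raw key is $Y_k=\hat u_k^\dagger y_k$, and $z'$ may be published.

The record $z''$ is erased, except in a vanishing fraction of test frames. In these Bob forms

$$r_{k,j}=\frac{\hat u_k^\dagger z''_{k+j}}{\sqrt{(1-\theta)\tau}}\quad(|j|\le L),\qquad r_{k,*}=1 .$$

Let $\delta'_{ij}$ be 1 if $i=j\ne *$ and 0 otherwise. Put $\Gamma_{ij}=\bar r_ir_j-\delta'_{ij}/((1-\theta)\tau)$ and $\lambda^2=N/(N+1)$. Brackets denote expectation averaged over $k$. The test frames determine two Hermitian matrices with indices $b,*,-L,\dots,L$. For $i,j\neq b$ their entries are

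$$\begin{aligned}
&M_{bb}=n_B=\frac{\langle|Y|^2-1\rangle}{\tau},\qquad M_{bj}=\frac{\langle\bar Yx\,r_j\rangle}{\lambda\sqrt\tau},\qquad M_{ij}=\frac{\langle|x|^2\Gamma_{ij}\rangle}{\lambda^2},\\
&C_{bb}=1,\qquad C_{bj}=0,\qquad C_{ij}=\frac{N\delta'_{ij}}{1-\theta\tau}-\langle\Gamma_{ij}\rangle .
\end{aligned} \tag{3}$$

Let $e$ be the basis vector with index $b$, and set

$$M_s=M-\frac{s\,Mee^\dagger M}{1+sn_B},\qquad C_s=C+\frac{s}{1-s}\,ee^\dagger .$$

The pilot-referenced bound is

$$\chi_{\rm ref}=\int_0^\tau\! ds\int_0^\infty\!\frac{dt}{1+t}\,m(s,t),\qquad m(s,t)=\min_v\Big[v^\dagger(M_s+C_s)v+\frac{(e-v)^\dagger M_s(e-v)}{t}\Big]. \tag{4}$$

**Theorem 1.** *For every tracker and every attack for which the moments (3) are finite,*

$$h(Y_1\dots Y_n\,|\,E)\ge n\big[\ln\big(\pi \mathrm e(1+\tau n_B)\big)-\chi_{\rm ref}\big], \tag{5}$$

*where $E$ includes $z'$. Hence $I(Y_1\dots Y_n;E)\le n\chi_{\rm ref}$, and (1) holds with $\chi=\chi_{\rm ref}$.*

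The proof combines a de Bruijn identity with quantum side information [13,14] and an operator splitting of the kind in Kosaki's variational formula [15], which was applied to key rates in [16].

*Proof. Step 1: operators.* In the entanglement-based picture, $x_k$ is $\lambda$ times the conjugate of the heterodyne outcome of a mode $a_k$. This mode is Alice's half of a two-mode squeezed vacuum, with $\langle a_k^\dagger a_k\rangle=N$.

The splitting (2) has the statistics of an optical beam splitter. Thus $z'$ is an ideal heterodyne measurement of a fraction $\theta\tau$ of the pilot. Let $p_k$ be the two modes carrying the remaining fraction. Eve does not hold them. They affect neither $Y$ nor $z'$, so in key frames we may leave them unmeasured.

Given $z'$, let $b_k$ be the incoming signal mode with polarization $\hat u_k$. Then $Y_k$ is its heterodyne outcome at efficiency $\tau$. Define

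$$O_{k,b}=b_k,\qquad O_{k,*}=a_k^\dagger,\qquad O_{k,j}=\frac{a_k^\dagger\,\hat u_k^\dagger p_{k+j}}{\sqrt{1-\theta\tau}} .$$

Heterodyne averages are anti-normally ordered moments. Therefore (3) states that, for all indices,

$$M_{ij}=\langle O_i^\dagger O_j\rangle,\qquad C_{ij}=\langle[O_j,O_i^\dagger]\rangle .$$

*Step 2: reductions.* Suppose the $b_k$ are detected with efficiency $s$, with $z'$ unchanged. Let $\rho_s(y)$ be Eve's unnormalized state for outcome $y\in\mathbb C^n$, and let $\gamma(y)=\pi^{-n}\mathrm e^{-|y|^2}$. Let $D(s)$ be the relative entropy of this classical-quantum state with respect to $\gamma\otimes\rho_E$. Since $h(Y|E)=n\ln\pi+n(1+\tau n_B)-D(\tau)$, we must show

$$D(\tau)\le n\,[\tau n_B-\ln(1+\tau n_B)+\chi_{\rm ref}]. \tag{6}$$

Relative entropy is lower semicontinuous, and is the supremum of its values after $E$ is mapped to finite-dimensional systems [17]. We may therefore take $E$ finite-dimensional.

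Next, project the $b_k$ onto a bounded total photon number and renormalize. The state and the operator moments $M,C$ converge as the cutoff grows. The function $m(s,t)$ is an infimum of continuous functions of $(M,C)$, and the choice $v=e/(1+t)$ gives $m\le(n_B+1/(1-\tau))/(1+t)$. By Fatou's lemma the right side of (6) is upper semicontinuous. It thus suffices to treat bounded photon number, for which $f_s=\rho_s/\gamma$ is a matrix polynomial in $y$ and $\bar y$.

*Step 3: entropy growth.* Lowering the efficiency rescales $Y$ and adds Gaussian noise. This gives the Ornstein–Uhlenbeck equation

$$s\,\partial_sf_s=-\sum_k\big[\partial_{y_k}\partial_{\bar y_k}-\tfrac12(y_k\partial_{y_k}+\bar y_k\partial_{\bar y_k})\big]f_s .$$

For $\epsilon>0$ let $D_\epsilon(s)=\int\gamma\,\mathrm{tr}[(f_s+\epsilon)\ln(f_s+\epsilon)]\,dy$. Then $D_\epsilon(\tau)-D_\epsilon(0)\to D(\tau)$ as $\epsilon\to0$. Integration by parts, justified by polynomial growth, gives

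$$sD_\epsilon'(s)=\sum_k\int\gamma\,\|\partial_{\bar y_k}f_s\|^2_{f_s+\epsilon}\,dy .$$

Here, in the eigenbasis of a positive matrix $A$ with eigenvalues $\nu_i$,

$$\|X\|_A^2=\sum_{i,l}|X_{il}|^2\frac{\ln\nu_i-\ln\nu_l}{\nu_i-\nu_l}=\int_0^\infty\!\frac{dt}{1+t}\sum_{i,l}\frac{|X_{il}|^2}{\nu_i+t\nu_l}. \tag{7}$$

Purify the whole state, and model the efficiency $s$ by beam splitters with lost modes $\ell_k$. Let $\psi_y$ be the vector remaining after outcome $y$. Then $\rho_s(y)=\mathrm{tr}'\psi_y\psi_y^\dagger$, where $\mathrm{tr}'$ traces out everything except $E$.

The vector $\psi_y/\sqrt\gamma$ is antiholomorphic in $y$, and $\partial_{\bar y_k}$ inserts the annihilation operator of the detected mode. Because the other beam splitter input is vacuum, that operator acts on the state as $\sqrt{s/(1-s)}\,\ell_k$. From now on put $O_{k,b}=\ell_k/\sqrt{1-s}$, which leaves $M$ unchanged and turns $C$ into $C_s$. We obtain

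$$D_\epsilon'(s)=\sum_k\int\big\|\mathrm{tr}'\big[(O_{k,b}\psi_y)\psi_y^\dagger\big]\big\|^2_{\rho_s(y)+\epsilon\gamma(y)}\,dy. \tag{8}$$

*Step 4: splitting.* Fix $k$ and $y$, and let $O$ be any operator on the systems other than $E$. In the eigenbasis of $\rho_s(y)$ write $\psi_y=\sum_i|i\rangle\psi_i$ and $(O_{k,b}-O)\psi_y=\sum_i|i\rangle\xi_i$. The $\psi_i$ are orthogonal, with $\|\psi_i\|^2\le\nu_i$. The matrix inside (8) has entries

$$X_{il}=\langle O^\dagger\psi_l|\psi_i\rangle+\langle\psi_l|\xi_i\rangle .$$

Use $|a+a'|^2/(\nu_i+t\nu_l)\le|a|^2/\nu_i+|a'|^2/(t\nu_l)$. Bessel's inequality, over $i$ in the first term and over $l$ in the second, gives

$$\sum_{i,l}\frac{|X_{il}|^2}{\nu_i+t\nu_l}\le\|O^\dagger\psi_y\|^2+\frac{\|(O_{k,b}-O)\psi_y\|^2}{t}. \tag{9}$$

*Step 5: optimization.* Take $O$ to be a linear combination of $Y_k$ and the $O_{k,j}$, including $j=b$, with coefficients depending only on $s$ and $t$. Integrated over $y$ and averaged over $k$, the right side of (9) becomes

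$$\Phi(O)=\langle OO^\dagger\rangle+t^{-1}\langle(O_b-O)^\dagger(O_b-O)\rangle .$$

Put $\tilde O_j=O_j-\sqrt s\,M_{bj}Y/(1+sn_B)$. These operators are uncorrelated with the classical variable $Y$. Their moment matrices in the two operator orders are $M_s$ and $M_s+C_s$. The part of $O_b$ along $Y$ has mean square $sn_B^2/(1+sn_B)$. Minimizing the two parts separately gives

$$\min\Phi=\frac{sn_B^2}{(1+t)(1+sn_B)}+m(s,t). \tag{10}$$

Integrating with weight $ds\,dt/(1+t)$, and letting $\epsilon\to0$, proves (6). The bound on $I(Y;E)$ follows from $h(Y)\le n\ln(\pi\mathrm e(1+\tau n_B))$. ∎

The conventional bound, which is our reference method, is recovered by keeping only the indices $b$ and $*$. Then $C=\mathrm{diag}(1,-1)$, $M_{**}=N+1$, $|M_{b*}|^2=T'N(N+1)$ and $n_B=T'N+n'$. Here $T'$ is the estimated transmittance and $n'$ the excess photon number. Call this value of (4) $\chi_G(T',n')$.

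To evaluate it, let $K_s=C_s^{-1}M_s$, with eigenvalues $k_i$, and let $S(x)=(1+x)\ln|1+x|-x\ln|x|$. For $n'>0$, choose a basis in which $M_s=\mathbb 1$ and $C_s=\mathrm{diag}(1/k_i)$. In this basis

$$m(s,t)=\sum_i\frac{|e_i|^2(1+1/k_i)}{1+t(1+1/k_i)},$$

so the $t$-integral in (4) equals $e^\dagger M_s(1+K_s)S'(K_s)e$. Since $dK_s/ds=-(1+K_s)ee^\dagger M_s$, this is $-d\,\mathrm{tr}S(K_s)/ds$. Write the eigenvalues as $-1-n_1(s)$ and $n_2(s)$, with $n_1,n_2\ge0$. Then

$$\chi_G=\sum_{i=1,2}\big[S(n_i(0))-S(n_i(\tau))\big], \tag{11}$$

and the trace and determinant of $K_s$ give

$$n_1-n_2=\frac{N-n_B+sn'(N+1)}{1+sn_B},\qquad n_2(1+n_1)=\frac{(1-s)(N+1)n'}{1+sn_B}. \tag{12}$$

The case $n'=0$ follows by letting $n'\downarrow0$. Equation (11) is the usual trusted-detector formula [18]. Dropping indices only restricts the minimum in (4), so **$\chi_{\rm ref}$ never exceeds the conventional bound on the same data**.

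## 3. Theoretical Setup

The following link model is used only to evaluate performance. Theorem 1 does not rely on it.

The link has transmittance $T$. It maps Alice's polarization to a random unit vector $u_k\in\mathbb C^2$, which contains the polarization and the phase and is independent of $x$. The signal and pilot arrive with amplitudes

$$\sqrt T\,x_ku_k\qquad\text{and}\qquad\sqrt\mu\,u_k. \tag{13}$$

The pilot is a coherent state of $\mu$ photons per slot. Each signal mode also carries $n_0$ independent thermal photons. We assume that the drift satisfies

$$\mathbb E\Big|\sum_jc_j(u_{j+1}-u_j)\Big|^2\le q\sum_j|c_j|^2 \tag{14}$$

for all finite sequences $c_j$. Wiener phase noise with isotropic polarization diffusion has $\mathbb E\,u_j^\dagger u_k=\mathrm e^{-q_0|j-k|/2}$. Its spectrum is at most $2\sinh(q_0/2)/|1-\mathrm e^{i\omega}|^2$, so (14) holds with $q=2\sinh(q_0/2)\approx q_0$.

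A tracker leaves the residual gain $g_k=\hat u_k^\dagger u_k$. Put $c=|\langle g\rangle|$ and $V=\langle|g|^2\rangle-c^2$. Then

$$\mathrm{SNR}=\frac{\tau TNc^2}{1+\tau n_0+\tau TNV},$$

and the conventional bound is $\chi_G(Tc^2,\,n_0+TNV)$. The tracking noise is $TNV$ photons per symbol.

For a real window $w$ with $\sum_jw_j=1$, let $d(w)=\sup_k\mathbb E|\sum_jw_ju_{k+j}-u_k|^2$. Given $A,B>0$, choose the window with transfer function $Aq/(Aq+B|1-\mathrm e^{i\omega}|^2)$. By (14) and Parseval's identity,

$$A\,d(w)+B|w|^2\le\int_{-\pi}^{\pi}\frac{d\omega}{2\pi}\,\frac{AqB}{Aq+B|1-\mathrm e^{i\omega}|^2}=\frac{AqB}{\sqrt{Aq(Aq+4B)}}\le\frac{\sqrt{ABq}}2. \tag{15}$$

This window is $w_j\propto\varrho^{|j|}$ with $(1-\varrho)^2/\varrho=Aq/B$. Its renormalized truncations to $|j|\le L$ satisfy the same bound in the limit $L\to\infty$.

As an explicit joint tracker we take $A=1$, $B=1/(2\theta\tau\mu)$ and

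$$\hat u_k=\frac{Z_k}{|Z_k|},\qquad Z_k=\frac{1}{\sqrt{\theta\tau\mu}}\sum_jw_jz'_{k+j}. \tag{16}$$

It needs one forward and one backward first-order recursion, followed by a normalization.

## 4. Results

The main result takes the tracking noise out of the excess noise argument of $\chi_G$.

**Theorem 2.** *On the link (13)–(14), suppose $N'=(1-T)N-n_0>0$. For every tracker,*

$$\chi_{\rm ref}\le\chi_G\big(T(c^2+V),\,n_0\big)+\Delta_L ,$$

*where $\Delta_L$ does not depend on the tracker, is nonincreasing in $L$, and satisfies*

$$\lim_{L\to\infty}\Delta_L\le\kappa\,\tau TN\Big(\frac N{N'}\Big)^2\sqrt{\frac{q}{(1-\theta\tau)\mu}},\qquad\kappa=(N+1)\sqrt N\arctan\frac1{\sqrt N}-N<\frac23. \tag{17}$$

*Proof.* Let $P=c^2+V$. We may assume $P>0$, since otherwise $M_{b*}=0$ and the conventional bound already gives the claim. Fix $s$ and $t$, and put $N_t=1+(1+t)N$.

For comparison only, treat $u$ as a classical register and consider the operator $a_k^\dagger g_k$. The pair $(b,\,a^\dagger g/\sqrt P)$ has exactly the matrices that define $\chi_G(TP,n_0)$. Let $O^\circ$ minimize $\Phi$ over the span of $Y$, $O_b$ and $a^\dagger g$. Let $\alpha$ be its coefficient of $a^\dagger g$.

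For this pair put $H=(1+1/t)M_s+C_s$. The minimizer in (4) is $v=(e-H^{-1}C_se)/(1+t)$, and $\det H=\det C_s\,\det(1+(1+1/t)K_s)$. Hence

$$|\alpha|=\frac{\sqrt{TN(N+1)}}{(1+sn_B)\,\big(1+(1+1/t)n_2\big)\,\big(1+(1+t)n_1\big)}\le\frac{N}{N'}\,\frac{\sqrt{TN(N+1)}}{N_t}. \tag{18}$$

The inequality uses $(1+sn_B)n_1\ge N-n_B\ge N'$, which follows from (12).

Now replace $g_k$ in $O^\circ$ by the windowed reference

$$\hat G_k=\sum_{|j|\le L}\frac{w_j\,\hat u_k^\dagger p_{k+j}}{\sqrt{(1-\theta\tau)\mu}} .$$

The new operator $O=O^\circ+\alpha a^\dagger(\hat G-g)$ is admissible in (10). Given $u$ and $z'$, the modes $p$ are in a coherent state, independent of Alice's modes and the signal. On this state $\hat G_k$ has eigenvalue $G_k=\hat u_k^\dagger\sum_jw_ju_{k+j}$. Moreover,

$$\langle|G-g|^2\rangle\le d(w),\qquad[\hat G,\hat G^\dagger]=\frac{|w|^2}{(1-\theta\tau)\mu}.$$

The cross term in $\Phi(O)$ vanishes. To see this, condition on $u$ and $z'$. The cross term is then twice the real part of $\bar\alpha\,\overline{(G-g)}$ times

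$$\langle O^\circ a\rangle-t^{-1}\langle a(O_b-O^\circ)\rangle .$$

Every term in this expression is a fixed multiple of $g_k$, so it equals $c_0g_k$ for a constant $c_0$. Stationarity of $O^\circ$ in the direction $a^\dagger g$ gives $c_0P=0$, so $c_0=0$.

Using $\langle a^\dagger a\rangle=N$, $\langle aa^\dagger\rangle=N+1$ and $N+(N+1)/t=N_t/t$, we are left with

$$\Phi(O)-\Phi(O^\circ)\le|\alpha|^2\Big[\frac{N_t}{t}\,d(w)+\frac{N|w|^2}{(1-\theta\tau)\mu}\Big]. \tag{19}$$

The first term of (10) is the same for both minimization problems. Define $\Delta_L$ by inserting the bound (18) into (19), minimizing over $w$ for each $t$, and integrating with weight $ds\,dt/(1+t)$.

The single-slot window has $d=0$ and provides an integrable majorant. Dominated convergence and (15) therefore give

$$\lim_{L\to\infty}\Delta_L\le\frac{\tau TN(N+1)}2\Big(\frac N{N'}\Big)^2\sqrt{\frac{qN}{(1-\theta\tau)\mu}}\int_0^\infty\frac{dt}{(1+t)\sqrt t\,N_t^{3/2}} .$$

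Since $1/((1+t)N_t)=1/(1+t)-N/N_t$, the substitution $t=v^2$ shows that the integral equals $2[\arctan N^{-1/2}-\sqrt N/(N+1)]$. This proves (17). The inequality $\kappa<2/3$ follows from $\kappa=\int_0^1N(1-v^2)/(N+v^2)\,dv$. ∎

The logarithm is avoided because the window may depend on $t$. For small $t$, drift within the window is expensive and a short window is used. For large $t$, a long window averages out the vacuum noise of the reference.

To compare with the best possible tracker we need the limit on $V$. The next statement adapts the Van Trees inequality [19] and the known optimality of smoothing for phase estimation [20] to Jones vectors. We take $L\to\infty$ from here on.

**Proposition 3.** *(a) Let $u_k=\mathrm e^{i\phi_k}u_k^\circ$, where $\phi$ is a Gaussian random walk with step variance $q_\phi>0$ and uniform initial value, independent of $u^\circ$. Every tracker, even with $\theta=1$, satisfies*

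$$V\ge\sigma_0^2c^2,\qquad\sigma_0^2=\frac12\sqrt{\frac{q_\phi}{\tau\mu(2+q_\phi\tau\mu)}}. \tag{20}$$

*(b) Suppose (14) holds and $\mathbb E|u_j-u_k|^4=O(q^2(j-k)^2)$, as for diffusive drift. With $\sigma^2=\sqrt{q/(8\theta\tau\mu)}$, the tracker (16) has $V\le\sigma^2+O(\sigma^3)$ and $c=1-O(\sigma^2)$ as $\sigma\to0$.*

*Proof.* (a) Shift each $\phi_j$ by $\epsilon\varrho^{|j-k|}$ with $0<\varrho<1$, keeping the pilot record fixed. Let $\Lambda$ be the derivative of the joint log-density at $\epsilon=0$. It has mean zero. With $\upsilon=(1-\varrho)/(1+\varrho)$, the prior and the pilot give

$$\mathbb E\Lambda^2\le2\upsilon/q_\phi+\tau\mu(\upsilon+1/\upsilon).$$

The minimum of the right side is $1/\sigma_0^2$. The shift multiplies $g_k$ by $\mathrm e^{i\epsilon}$, so integration by parts gives $\mathbb E[g_k\Lambda]=-i\,\mathbb Eg_k$. By Cauchy–Schwarz, $\sigma_0^2|\mathbb Eg_k|^2\le\mathrm{Var}\,g_k$. Averaging over $k$ gives (20).

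(b) Let $\varepsilon=Z_k-u_k$. By (15),

$$\mathbb E(\mathrm{Im}\,\varepsilon^\dagger u_k)^2\le d(w)+B|w|^2\le\sigma^2 .$$

The Gaussian part of $\varepsilon$ has variance $2B|w|^2\le2\sigma^2$ per component. For the drift part, $q\sum_jw_j|j|\le\sqrt{qB}=2\sigma^2$. Minkowski's inequality then gives $\mathbb E|\varepsilon|^4=O(\sigma^4)$.

Since $|\hat u_k-u_k|\le2|\varepsilon|$, we have $1-\mathrm{Re}\,g_k\le2|\varepsilon|^2$ and $|\mathrm{Im}\,g_k|\le2|\varepsilon|$. Also $\mathrm{Im}\,g_k=\mathrm{Im}\,\varepsilon^\dagger u_k+(1-|Z_k|)\,\mathrm{Im}\,g_k$. Thus $|g_k-1|\le|\mathrm{Im}\,\varepsilon^\dagger u_k|+4|\varepsilon|^2$, and both claims follow. ∎

The two bounds agree to leading order when laser phase noise dominates the drift, $q\tau\mu\ll1$ and $\theta\to1$. In that regime no pilot-based estimator can improve on (16) at leading order, and further gains must come from the security analysis.

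**Corollary 4.** *Let $n_0=0$ and $F=N\ln(1+1/N)$. Let $T\to0$ with all other parameters fixed, including the received pilot power $\mu$. The conventional and pilot-referenced rates satisfy*

$$R_{\rm conv}=\tau TN(\beta-F)c^2-\big[S(TNV)-S((1-\tau)TNV)\big]+O(T^2\ln(1/T)), \tag{21}$$

$$R_{\rm ref}\ge\tau TN\Big[(\beta-F)c^2-FV-\kappa\sqrt{\frac{q}{(1-\theta\tau)\mu}}\,\Big]-O(T^2). \tag{22}$$

*Under the hypotheses of Proposition 3, with $\beta>F$ and $q/\mu$ small enough:*

1. *With the tracker (16), $R_{\rm ref}$ is at least a positive constant times $T$.*
2. *Below some positive $T$, $R_{\rm conv}\le0$ for every tracker.*
3. *If $z'$ is public, no valid Holevo bound can raise the rate (1) above $\tau TN[(\beta-F)c^2-FV]+O(T^2)$.*

*Proof.* From (12), $n_2=(1-s)n'(1+O(n_B))$ and $n_1=N-T'N(1+sN)+O(n_B^2)$. Therefore

$$\chi_G(T',n')=\tau T'NF+S(n')-S((1-\tau)n')+O(n_B^2\ln(1/n_B)),$$

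with error $O(n_B^2)$ when $n'=0$. Together with $I=\tau TNc^2+O(n_B^2)$ and Theorem 2, this gives (21) and (22). Claim 1 follows from Proposition 3(b).

For claim 2, concavity of $S$ gives $S(n')-S((1-\tau)n')\ge\tau n'\ln(1/(TN))$. By (20), $n'\ge n_B\sigma_0^2/(1+\sigma_0^2)$. Hence, uniformly over trackers,

$$R_{\rm conv}\le\tau n_B\Big[1-\frac{\sigma_0^2}{1+\sigma_0^2}\ln\frac1{TN}+o(1)\Big].$$

For claim 3, let Eve generate the drift and keep the light lost in the link. Given $u$ and $z'$, her information on $Y_k$ is

$$S\big((1-T)N\big)-S\Big(\frac{(1-T)N}{1+\tau TN|g_k|^2}\Big).$$

This averages to $\tau TNF(c^2+V)+O(T^2)$. ∎

Claim 2 persists if only a fixed positive fraction of $V$ is charged as excess noise, so a partially trusted model also retains the logarithm.

For a tracker with $V=\sigma^2$, the cost per detected photon of tracking noise in (21) and (22) is, respectively,

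$$\ln\frac1{TNV}+1+\frac{1-\tau}{\tau}\ln(1-\tau)\qquad\text{and}\qquad F+\kappa\sqrt{\frac{8\theta\tau}{1-\theta\tau}} .$$

The second expression is independent of the loss. By claim 3 the cost cannot be less than $F$, so it is optimal up to a constant factor.

To illustrate the size of the gain, take the 100 km parameters reported in [4]: 16.2 dB loss, $2N=6.77$, $\tau=0.408/1.28$, $\beta=0.92$ and $V=1.545\times10^{-3}$. Assume $n_0=0$, $c\approx1$, $V=\sigma^2$ and $\theta\to1$. Then $F=0.876$ and $\kappa=0.632$, and the cost per photon falls from 9.2 to 2.1 nats. The table evaluates the leading terms of (21) and (22) in bits per symbol. These are values of formulas, not measurements or a reanalysis of the data of [4].

| $V$ | No drift | Conventional | Pilot-referenced |
|---|---|---|---|
| $1.545\times10^{-3}$ | $1.6\times10^{-3}$ | $1.1\times10^{-3}$ | $1.5\times10^{-3}$ |
| $6\times10^{-3}$ | $1.6\times10^{-3}$ | no key | $1.2\times10^{-3}$ |

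Since $\sigma^2\propto\sqrt{q/\mu}$, the second row corresponds to 15 times the linewidth, or to a pilot about 12 dB weaker. The modulation variance is held fixed here. Optimizing it separately for each analysis would narrow the gap in key rate.

## 5. Conclusion

We proved a Holevo bound for joint polarization and phase compensation that applies to any pilot-based tracker and needs no additional hardware. It never exceeds the covariance matrix bound. On a drifting link it replaces the logarithmic cost of tracking noise by a constant. When drift is the only source of excess noise and is small relative to a fixed received pilot power, the key rate stays linear in the transmittance. The conventional analysis then eventually gives no key with any tracker.

The results are asymptotic. They assume an ideal source, matched receiver branches of trusted efficiency, and attacks that are independent and identical between frames. The moments (3) are of up to fourth order and become noisier as $\theta\to1$. A finite-size analysis and an experimental test remain to be done.
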